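# Reversal collision dynamics without reversal invariance: unconditional convergence and an exponential versus 1/t dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frouvelle, Kanzler and Schmeiser proved exponential convergence for the reversal collision dynamics on a compact metric space. Their kernel is bounded, lower semicontinuous and invariant under reversal, and every state has a collision partner. Reversal invariance makes the equation linear. We prove that convergence in total variation needs none of these hypotheses: it holds on any measurable space for any integrable symmetric kernel. For bounded weakly reversible kernels we give a sharp criterion for exponential convergence. For any bounded kernel, we prove that if the limiting collision frequency is bounded below, then the distance to equilibrium is either exponentially small or exactly of order $1/t$.

## 1. Introduction

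### 1.1 The model

Let $S$ be a measurable space with a measurable involution $x\mapsto x^\downarrow$. The involution acts on sets, functions and measures in the usual way. Let $b:S\times S\to[0,\infty)$ be measurable with $b(x,y)=b(y,x)$, and put $b^\downarrow(x,y)=b(x^\downarrow,y^\downarrow)$. Pairs $(x,y)$ turn into $(x^\downarrow,y^\downarrow)$ at rate $b(x,y)$:
$$
\frac{d}{dt}f(t)(A)=\iint_{A^\downarrow\times S}b\,df\,df-\iint_{A\times S}b\,df\,df,\qquad f(0)=f_I. \tag{1}
$$
A *solution* is a family of finite nonnegative measures such that, for every measurable $A$, these integrals are finite, $f(t)(A)$ is continuous on $[0,\infty)$, and (1) holds for $t>0$.

Throughout, $f_I$ is a probability measure and $\mu=\frac12(f_I+f_I^\downarrow)$ is its symmetric part. Sets and functions are considered modulo $\mu$-null sets. We write
$$
\nu_g(x)=\int b(x,y)\,dg(y),\qquad \nu=\nu_\mu,\qquad X=\{\nu+\nu^\downarrow>0\}.
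$$
Thus $\nu_g$ is the collision frequency in the state $g$, and nothing moves outside $X$.

### 1.2 Known results

The model comes from the kinetic theory of myxobacteria [HKMS]. To my knowledge, the best result on (1) is the main theorem of Frouvelle, Kanzler and Schmeiser [FKS]. It gives exponential convergence in total variation to an explicit steady state under four hypotheses:

* **(H1)** $S$ is a compact metric space and $b$ is lower semicontinuous;
* **(H2)** $b$ is bounded;
* **(H3)** for every $x\in\operatorname{supp}\mu$ there is $y\in\operatorname{supp}\mu$ with $b(x,y)>0$;
* **(H4)** $b=b^\downarrow$.

The theorem in the introduction of [FKS] is the case where (H3) is replaced by $b(x,x^\downarrow)>0$ for all $x$.

Three neighbouring theories are relevant.

* Under (H4), equation (1) is a linear self-adjoint consensus equation, to which spectral theory applies. Boudin, Salvarani and Trélat [BST] prove exponential convergence for linear consensus equations with a bounded, strongly connected, possibly nonsymmetric kernel whose degree is bounded below.
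* Without (H4), equation (1) is nonlinear and need not satisfy detailed balance. We show below that it is a homogeneous Boltzmann–Pauli equation. For a class of kernels without detailed balance, Ben Abdallah, Escobedo and Mischler [BEM] prove that the Pauli equation has a unique steady state of each total mass, and that solutions converge to it. This conclusion fails for general kernels, whose steady states of a given mass may form an infinite-dimensional set.
* For finite $S$, the Pauli equation is a compartmental system. Qualitative convergence is classical for such systems [JS]. See [SALV] for strongly connected models with bounded capacities.

### 1.3 New results

**Theorem A (unconditional convergence).** *Assume only that $\iint b\,d\mu\,d\mu<\infty$. Then (1) has a unique global solution, and there is a steady state $f_\infty$ with $\|f(t)-f_\infty\|_{TV}\to0$.*

Call a set $A$ *closed* if $b=0$ a.e. on $A\times(S\setminus A^\downarrow)$. Let $\mathcal I$ be the $\sigma$-algebra of sets $A$ such that both $A$ and $A^c$ are closed. Call $b$ *weakly reversible* if every closed set belongs to $\mathcal I$. This holds whenever $\{b>0\}=\{b^\downarrow>0\}$, and in particular under (H4).

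**Theorem B (the limit, and a sharp criterion for exponential convergence).** *Let $b$ be integrable and weakly reversible.*

1. *$f_\infty$ is the only steady state with symmetric part $\mu$ that agrees with $f_I$ on $\mathcal I$. If $b=b^\downarrow$, then $f_\infty=\mathbb E_\mu[\,df_I/d\mu\mid\mathcal I\,]\,\mu$.*
2. *Let $b$ be bounded. If $\operatorname{ess\,inf}_X(\nu+\nu^\downarrow)>0$, then every solution with symmetric part $\mu$ converges exponentially. If $\operatorname{ess\,inf}_X\nu>0$, there are $C,\lambda>0$, depending only on $b$ and $\mu$, such that*
$$\|f(t)-f_\infty\|_{TV}\le Ce^{-\lambda t}\|f_I-f_\infty\|_{TV}.$$
3. *Let $b$ be bounded, let $\mu$ be nonatomic, and suppose $S=H\sqcup H^\downarrow$ up to a null set for some measurable $H$. If $\operatorname{ess\,inf}_X(\nu+\nu^\downarrow)=0$, then some solution with symmetric part $\mu$ does not converge exponentially.*

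Theorem B contains the convergence theorem of [FKS]. Indeed, under (H1) and (H3), $\nu$ is lower semicontinuous by Fatou's lemma and positive on the compact set $\operatorname{supp}\mu$. Hence it is bounded below there.

**Theorem C (dichotomy).** *Let $b$ be bounded, with no reversibility assumption. Suppose that $\operatorname{ess\,inf}_X(\nu_{f_\infty}+\nu_{f_\infty}^\downarrow)>0$. Then there are positive constants such that one of the following holds for all $t\ge0$:*
$$
\text{(a)}\quad \|f(t)-f_\infty\|_{TV}\le Ce^{-\lambda t},\qquad\qquad
\text{(b)}\quad \frac c{1+t}\le\|f(t)-f_\infty\|_{TV}\le\frac C{1+t}.
$$
*Case (b) requires $\iint_{Z\times Z}b\,d\mu\,d\mu>0$, where $Z=\{df_\infty/d\mu=0\}$.*

*The hypothesis on $f_\infty$ holds automatically if*
$$
\operatorname*{ess\,inf}_{x\in X}\int\min(b,b^\downarrow)(x,y)\,d\mu(y)>0. \tag{2}
$$
*Under (2), moreover, $\|f(t)-f_\infty\|_{TV}\le C/(1+t)$ with $C$ depending only on $b$ and $\mu$.*

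The next statement describes what happens to the introductory theorem of [FKS] when (H4) is deleted.

**Corollary D.** *Assume either that*

* *$S$ is compact metric, the involution is continuous, $b$ is bounded and lower semicontinuous, and $b(x,x^\downarrow)>0$ for all $x$; or*
* *$S$ is a finite discrete space and $b$ is any symmetric kernel.*

*Then every solution satisfies (a) or (b), and $\|f(t)-f_\infty\|_{TV}\le C(b,\mu)/(1+t)$. Both (a) and (b) occur.*

The main novelty is the nonlinear case $b\neq b^\downarrow$. The convergence and rate theorems are proved for the general Pauli equation, without any irreducibility assumption. The constants are not explicit.

Three ingredients are classical:

* the $L^1$ contraction of the Pauli equation (see [MP]);
* Doeblin's minorisation argument;
* asymptotic regularity of nonexpansive evolutions, of which Lemma 2 is a version in the spirit of Ishikawa [I].

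We prove everything we need about them.

## 2. Reduction to the Pauli equation

### 2.1 The Pauli equation

Let $(S,\mu)$ be a measure space with $\mu(S)\le1$. Let $0\le k\in L^1(\mu\otimes\mu)$ and $k^T(x,y)=k(y,x)$. From now on $\|\cdot\|$ is the $L^1$ norm, and unmarked integrals are with respect to $\mu$.

For a kernel $a\ge0$, put
$$
K_au(y)=\int a(x,y)u(x)\,d\mu(x),\qquad r_a(x)=\int a(x,y)\,d\mu(y),\qquad \Lambda_au=K_au-r_au .
$$
Then $\int\Lambda_au=0$ whenever $a$ is integrable and $u$ is bounded.

For $p$ in $\mathcal P=\{p\in L^1:0\le p\le1\}$, put
$$
G_p=K_kp,\qquad L_p=K_{k^T}(1-p),\qquad \sigma_p=G_p+L_p,\qquad d=r_k+r_{k^T}\in L^1 .
$$
The Pauli equation is
$$
\partial_tp=Q(p):=(1-p)G_p-pL_p. \tag{3}
$$
It has the two equivalent forms
$$
\partial_tp=G_p-\sigma_pp,\qquad \partial_t(1-p)=L_p-\sigma_p(1-p). \tag{4}
$$
Note that $|Q(p)|\le\sigma_p\le d$.

Solutions are $\mathcal P$-valued elements of $C^1([0,\infty);L^1)$. We use jointly measurable representatives that are absolutely continuous in $t$ for a.e. $x$. Every solution satisfies
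$$
\frac d{dt}\int_Ap=J_p(A^c,A)-J_p(A,A^c),\qquad J_p(A,B):=\iint_{A\times B}k(x,y)p(x)(1-p(y)). \tag{5}
$$

For $m\in\mathcal P$, define
$$
a_m(x,y)=k(x,y)(1-m(y))+k(y,x)m(y).
$$
Then $r_{a_m}=\sigma_m$ and $\min(k,k^T)\le a_m\le\max(k,k^T)$. Differentiating (3) shows that the derivative of $Q$ at $m$ is $\Lambda_{a_m}$. Since $Q$ is quadratic,
$$
Q(p)-Q(\tilde p)=\Lambda_a(p-\tilde p),\qquad a=a_{(p+\tilde p)/2}=\tfrac12(a_p+a_{\tilde p}). \tag{6}
$$

**Lemma 1.** *The map $Q:\mathcal P\to L^1$ is uniformly continuous, and (3) has a unique global solution for each datum in $\mathcal P$. If $\tilde p$ solves (3) and a $\mathcal P$-valued $C^1$ curve $p$ solves $\partial_tp=Q(p)+g$, then*
$$
\|p(t)-\tilde p(t)\|\le\|p(0)-\tilde p(0)\|+\int_0^t\|g(s)\|\,ds. \tag{7}
$$

*Proof.* Let $w=p-\tilde p$. By (6), $\partial_t|w|\le\Lambda_a|w|+|g|$ a.e. Integrating gives (7), and hence uniqueness.

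Suppose first that $k\le M$. By (6), $Q$ is $2M$-Lipschitz. Also
$$p+Q(p)/M=p(1-L_p/M)+(1-p)G_p/M\in\mathcal P.$$
So Picard iteration for
$$
p(t)=e^{-Mt}p(0)+\int_0^tMe^{-M(t-s)}\big(p+Q(p)/M\big)(s)\,ds
$$
stays in $\mathcal P$ and gives a global solution.

In general, let $k_n=\min(k,n)$. The corresponding operators satisfy $\sup_{\mathcal P}\|Q_n-Q\|\le2\|k_n-k\|\to0$, so $Q$ is uniformly continuous. By (7), the corresponding solutions satisfy $\|p_n(t)-p_m(t)\|\le2t\|k_n-k_m\|$. Their limit solves (3). ∎

### 2.2 The dictionary

Let $f$ solve (1). Adding the equations for $A$ and $A^\downarrow$ gives $f+f^\downarrow=2\mu$. Hence $f=2p\mu$ with $p\in\mathcal P$ and $p^\downarrow=1-p$. Set
$$
k(x,y)=2b(x,y^\downarrow).
$$
Since $\mu=\mu^\downarrow$ and $b$ is symmetric,
$$
L_p=\nu_f,\qquad G_p=\nu_f^\downarrow,\qquad r_k=2\nu,\qquad r_{k^T}=2\nu^\downarrow. \tag{8}
$$
Thus (1) reads $\frac d{dt}\int_Ap=\int_AQ(p)$. The right side is bounded by $\|d\|$, so $p$ is Lipschitz in $L^1$. By continuity of $Q$, it solves (3).

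Conversely, the identity $k(y^\downarrow,x^\downarrow)=k(x,y)$ gives $Q(1-p^\downarrow)=-Q(p)^\downarrow$. By uniqueness, (3) preserves the relation $p^\downarrow=1-p$, and then $2p\mu$ solves (1). This proves existence and uniqueness in Theorem A.

In this dictionary, total variation distance is a fixed multiple of $L^1$ distance, and $X=\{d>0\}$. A set $A$ is closed exactly when $k=0$ a.e. on $A\times A^c$. We use this description to define closed sets, $\mathcal I$ and weak reversibility for any kernel.

Membership $A\in\mathcal I$ means that $1_A(x)=1_A(y)$ a.e. on $\{k>0\}$, so $\mathcal I$ is a $\sigma$-algebra. If $A\in\mathcal I$, then $\int_Ap$ is conserved and $p|_A$ solves the Pauli equation on $A$. In particular $X\in\mathcal I$, and $p$ is constant in time outside $X$.

## 3. Proof of Theorem A

**Lemma 2.** *Every solution of (3) satisfies $\|Q(p(t))\|\to0$.*

*Proof.* Fix $\tau>0$ and let $w(t)=p(t+\tau)-p(t)$. By (7), $\|w(t)\|$ decreases to some $\ell\ge0$. By (6),
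$$\partial_tw=K_tw-r_tw,$$
where $K_t$ is a positive operator, $0\le r_t\le d$, $K_t1\le d$, and $\int K_tu=\int r_tu$ for bounded $u$.

Fix $t_0$ and $T>0$, and let $t_1=t_0+T$. For a.e. $x$, define $u^\pm(\cdot,x)$ on $[t_0,t_1]$ by the scalar linear equations
$$
\partial_tu^\pm=-r_tu^\pm+K_t(w_\pm),\qquad u^\pm(t_0)=w_\pm(t_0),
$$
where $w_\pm$ are the positive and negative parts of $w$. Then $u^\pm\ge0$ and $u^+-u^-=w$, so $u^\pm\ge w_\pm$. Therefore
$$\partial_t(u^++u^-)\le K_t|w|-r_t|w|,$$
and the right side has integral zero. Put $z=\min(u^+,u^-)(t_1)$. Since $2z=(u^++u^--|w|)(t_1)$, we obtain
$$
2\int z\le\|w(t_0)\|-\|w(t_1)\|\le\|w(t_0)\|-\ell .
$$

Next, $\partial_tu^\pm\ge-d\,u^\pm$ gives $w_\pm(s)\le e^{Td}u^\pm(t_1)$ for $s\in[t_0,t_1]$. Also
$$\int_{t_0}^{t_1}w\,ds=\int_{t_1}^{t_1+\tau}p\,ds-\int_{t_0}^{t_0+\tau}p\,ds\in[-\tau,\tau].$$
Hence, for a.e. $x$,
$$
\int_{t_0}^{t_1}|w|\,ds=\Big|\int_{t_0}^{t_1}w\,ds\Big|+2\min_\pm\int_{t_0}^{t_1}w_\pm\,ds\le\tau+2Te^{Td}z .
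$$
Integrate this over $\{d\le R\}$, and use $|w|\le1$ elsewhere:
$$
\ell T\le\tau+Te^{TR}\big(\|w(t_0)\|-\ell\big)+T\mu(d>R).
$$
Let $t_0\to\infty$, then $R\to\infty$, then $T\to\infty$. This gives $\ell=0$.

Finally, $p$ is $\|d\|$-Lipschitz in time. If $\omega$ is a modulus of continuity of $Q$, then $\|Q(p(t))-w(t)/\tau\|\le\omega(\tau\|d\|)$. Let $t\to\infty$ and then $\tau\to0$. ∎

**Proposition 3.** *Every solution of (3) converges in $L^1$ to a stationary state.*

*Proof.* Choose $t_n\to\infty$ such that $p_n=p(t_n)$ converges weakly in $L^2$ to some $q\in\mathcal P$. Since $0\le p_n\le1$, the convergence holds against every $L^1$ test function. Thus $G_{p_n}\to G_q$ and $\sigma_{p_n}\to\sigma_q$ a.e., and also in $L^1$ by domination.

Lemma 2 and (4) now give $\|G_q-\sigma_qp_n\|\to0$. Passing to the weak limit gives $G_q=\sigma_qq$. So $q$ is stationary and $\|\sigma_q(p_n-q)\|\to0$.

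It follows that $p_n\to q$ in $L^1(\{\sigma_q>0\})$. The same holds on $\{q=0\}$ and on $\{q=1\}$, because $p_n-q$ has a fixed sign on each of these sets. The remaining set is
$$
W=\{\sigma_q=0,\ 0<q<1\}.
$$
On $W$ we modify the stationary state instead. Put
$$q_n=q\,1_{W^c}+p_n1_W,$$
so that $\|p_n-q_n\|\to0$.

We claim that each $q_n$ is stationary. Since $\sigma_q=0$ on $W$,
$$
k(x,y)(1-q(y))=0\quad\text{and}\quad k(y,x)q(y)=0\qquad\text{for a.e. }(x,y)\in W\times S .
$$
Since $0<q<1$ on $W$, this forces $k=0$ a.e. on $W\times W$. Hence the two identities remain true with $q_n$ in place of $q$.

Consequently the fluxes $k(x,y)q(x)(1-q(y))$ and $k(x,y)q_n(x)(1-q_n(y))$ both vanish when $x\in W$ or $y\in W$. They are equal otherwise. So $Q(q_n)=Q(q)=0$.

By (7), $\|p(t)-q_n\|\le\|p_n-q_n\|$ for all $t\ge t_n$. Thus $p(t)$ is Cauchy in $L^1$ as $t\to\infty$, and its limit is $q$. ∎

With Section 2.2, this proves Theorem A.

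## 4. A Doeblin lemma

Call a kernel $a$ *nondegenerate* if $0\le a\le M$ and $r_a\ge\rho$ a.e., for some $M,\rho>0$. For such a kernel and any measurable $g>0$,
$$
\int a(x,y)g(y)\,d\mu(y)\ \ge\ \kappa(g):=\sup_{n\ge1}\frac{\rho-M\mu(g<1/n)}{n}>0 \tag{9}
$$
at every $x$ with $r_a(x)\ge\rho$.

A *class* of $a$ is a minimal $a$-closed set of positive measure. We call $a$ *irreducible* if the whole space is a class. The restriction of a nondegenerate kernel to a class is nondegenerate and irreducible.

**Lemma 4.** *Let $a$ be nondegenerate.*

1. *The classes are disjoint and finite in number. Every closed set of positive measure contains one.*
2. *Let $D$ be the complement of the union of the classes. The operator $\Lambda^Du=1_D\Lambda_a(1_Du)$ generates an exponentially decaying semigroup on $L^1(D)$.*
3. *If $a$ is irreducible, there is a function $0<\varphi\le1$ such that every $u\ge0$ with $\partial_tu\ge K_au-Mu$ satisfies*
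$$u(t+s)\ge\varphi\int u(t)\qquad(1\le s\le2).$$
4. *Let $a$ be irreducible and $a\le a_t\le M$, with $t\mapsto\Lambda_{a_t}$ continuous in operator norm on $L^1$. The propagator $V(t,s)$ of $\partial_tw=\Lambda_{a_t}w$ is an $L^1$ contraction. There are $C,\lambda>0$, depending only on $a,M,\mu$, such that*
$$\|V(t,s)w\|\le Ce^{-\lambda(t-s)}\|w\|\qquad\text{whenever }\int w=0 .$$

*Proof.* (1) A closed set of positive measure has measure at least $\rho/M$. Countable intersections of closed sets are closed. So distinct classes are disjoint, and there are at most $M/\rho$ of them.

Given a closed set $A_1$ of positive measure, choose closed sets $A_{n+1}\subset A_n$ of positive measure, with $\mu(A_{n+1})$ within $1/n$ of the infimum over all such choices. Then $\bigcap A_n$ is closed, has measure at least $\rho/M$, and is minimal.

*Preparation for (2) and (3).* Let $a^{(n)}$ be the iterated kernels, and set
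$$
\Gamma_0=\sum_{n\ge1}\frac{a^{(n)}}{(n+1)!},\qquad \Gamma(x,z)=\int a(x,y)\Gamma_0(y,z)\,d\mu(y)=\sum_{n\ge2}\frac{a^{(n)}(x,z)}{n!}.
$$
If $\Gamma_0(y,z')=0$, then $\int\Gamma_0(y,z)a(z,z')\,d\mu(z)=0$. Hence the set $\{\Gamma_0(y,\cdot)>0\}$ is closed. For a.e. $y$ it has positive measure, so it contains a class.

If $u\ge0$ and $\partial_tu\ge K_au-Mu$, iterating Duhamel's formula gives $u(t+s)\ge e^{-Ms}e^{sK_a}u(t)$. In particular,
$$
u(t+s,z)\ge e^{-2M}\int u(t,x)\Gamma(x,z)\,d\mu(x)\qquad(1\le s\le2). \tag{10}
$$

(2) The function $g(y)=\int_{D^c}\Gamma_0(y,z)\,d\mu(z)$ is positive a.e. By (9), $\int_{D^c}\Gamma(x,z)\,d\mu(z)\ge\kappa(g)$ for a.e. $x$.

Let $u_0\ge0$ be supported in $D$, and let $u=e^{t\Lambda_a}u_0$. This function is nonnegative and has constant integral. Since $D^c$ is closed, $1_Du=e^{t\Lambda^D}u_0$. By (10),
$$\int_Du(1)\le\big(1-e^{-2M}\kappa(g)\big)\int u_0.$$
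So the positive operator $e^{\Lambda^D}$ has norm less than $1$.

(3) Now $\Gamma_0>0$ a.e. By (9), $\Gamma(x,z)\ge\kappa(\Gamma_0(\cdot,z))>0$ a.e. Apply (10).

(4) The propagator is positive and preserves integrals, so it is a contraction. If $\int w=0$, part (3) gives $V(s+1,s)w_\pm\ge\frac12\|w\|\varphi$. Subtracting this common lower bound gives
$$\|V(s+1,s)w\|\le\Big(1-\int\varphi\Big)\|w\|.$$
Iterate. ∎

We apply part (4) with $k\le M$ and $a_t=\frac12(a_{p(t)}+a_q)$, where $q$ is stationary. Norm continuity follows from $\|\Lambda_{a_p}-\Lambda_{a_{\tilde p}}\|_{L^1\to L^1}\le2M\|p-\tilde p\|$. The useful point is that $a_t\ge\frac12a_q$, however far $p(t)$ is from $q$.

## 5. The dichotomy

We use the following elementary fact twice:
$$
y_n\ge0,\quad y_{n+1}\le y_n-cy_n^2\quad(n\ge0)\qquad\Longrightarrow\qquad y_n\le\frac1{cn}\quad(n\ge1). \tag{11}
$$
Indeed, $1/y_{n+1}\ge1/y_n+c$ as long as $y_{n+1}>0$.

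**Proposition 5.** *Let $k\le M$, and let $p$ solve (3) with limit $q$. Suppose that $\operatorname{ess\,inf}_X\sigma_q>0$. Then $\|p(t)-q\|$ is either $O(e^{-\lambda t})$ for some $\lambda>0$, or bounded above and below by positive multiples of $1/(1+t)$. The first case holds if $k=0$ a.e. on $\{q=0\}\times\{q=1\}$.*

*Proof.* We may assume $S=X$. Then $a_q$ is nondegenerate. Put $w=p-q$, and note that $\|w(t)\|$ decreases to $0$. The positive constants $c,C,\lambda$ may change from line to line.

**Step 1: block structure.** Let $E=\{q=0\}$, $F=\{q=1\}$ and $I=\{0<q<1\}$. Stationarity gives $G_q=0$ on $E$ and $L_q=0$ on $F$. That is,
$$
k=0\quad\text{a.e. on }E^c\times E\text{ and on }F\times F^c. \tag{12}
$$
By the formula for $a_q$, the sets $I$, $E\cup I$ and $F\cup I$ are therefore $a_q$-closed.

On $I\times I$ we have $a_q>0$ exactly where $k+k^T>0$, which is a symmetric condition. So the complement in $I$ of an $a_q$-closed subset of $I$ is $a_q$-closed. By Lemma 4(1), $I$ is a finite union of classes $I_l$ of $a_q$, and $k$ vanishes between different $I_l$.

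Any other class is disjoint from $I$. By minimality it lies in $E$ or in $F$. Call these classes $E_i$ and $F_j$. Their closedness gives
$$
k=0\quad\text{a.e. on }E_i\times(E_i\cup F)^c\text{ and on }(F_j\cup E)^c\times F_j .
$$
Let $D$ be the complement of all the classes, and put $D_E=D\cap E$ and $D_F=D\cap F$. The blocks $D_E,E_i,I_l,F_j,D_F$ partition $S$. We have shown:

> **(★)** For $x,y$ in different blocks, $k(x,y)=0$ a.e. unless $x\in D_E$, or $y\in D_F$, or $(x,y)\in E_i\times F_j$ for some $i,j$.

**Step 2: exponential decay on $D$.** Let $u=1_D|w|$, so that $u=p$ on $D_E$ and $u=1-p$ on $D_F$. We have $a_q(y,x)=k(y,x)$ for $x\in E$, and $a_q(y,x)=k(x,y)$ for $x\in F$. By (★), it follows that $G_p=K_{a_q}u$ on $D_E$ and $L_p=K_{a_q}u$ on $D_F$. Thus (4) becomes
$$
\partial_tu=\Lambda^Du+(\sigma_q-\sigma_p)u,
$$
where $\Lambda^D$ is the operator of Lemma 4(2) for $a=a_q$. We have $\|\sigma_q-\sigma_p\|_\infty\le M\|w\|\to0$. Lemma 4(2), Duhamel's formula and Grönwall's inequality give
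$$
\theta(t):=\int_D|w(t)|\le Ce^{-\lambda t}.
$$

**Step 3: exponential decay on $I$.** Fix $l$. By (★) and (6), on $I_l$ we have $\partial_tw=\Lambda_{a_t}w+g$. Here $a_t=\frac12(a_{p(t)}+a_q)$ is restricted to $I_l\times I_l$, and
$$
g(x)=(1-p(x))\int_{D_E}k(y,x)p(y)\,d\mu(y)-p(x)\int_{D_F}k(x,y)(1-p(y))\,d\mu(y).
$$
Thus $|g|\le M\theta$.

The quantity $m(t)=\int_{I_l}w(t)$ tends to $0$ and satisfies $|m'|\le M\theta$, so it is exponentially small. Split $w(t/2)$ on $I_l$ into its mean and a part of integral zero. Duhamel's formula and Lemma 4(4) give
$$
\int_{I_l}|w(t)|\le|m(t/2)|+Ce^{-\lambda t/2}+M\int_{t/2}^t\theta(s)\,ds,
$$
which is exponentially small.

Now define
$$
u_i=\int_{E_i}p,\qquad v_j=\int_{F_j}(1-p),\qquad U=\sum_iu_i+\sum_jv_j .
$$
Steps 2 and 3 show that
$$
U(t)\le\|w(t)\|\le U(t)+Ce^{-\lambda t}. \tag{13}
$$
If $U\equiv0$, the convergence is exponential. From now on assume $U(t_0)>0$ for some $t_0$.

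**Step 4: the lower bound.** By (5) and (★),
$$u_i'\ge-Mu_i\int_F(1-p),\qquad v_j'\ge-Mv_j\int_Ep.$$
Hence $U'\ge-M\|w\|U$, and $U$ stays positive after $t_0$. By (13),
$$(1/U)'\le M+Ce^{-\lambda t}/U.$$
Grönwall's inequality gives $U(t)\ge c/(1+t)$ for $t\ge t_0$. Since $\|w\|$ is nonincreasing, $\|w(t)\|\ge c/(1+t)$ for all $t\ge0$.

**Step 5: $U$ is controlled by a linked pair of classes.** Write $i\sim j$ if $k$ is not a.e. zero on $E_i\times F_j$. Let $N$ be the total number of classes $E_i$ and $F_j$. Put
$$\delta(t)=\max_{i\sim j}\min(u_i(t),v_j(t)),$$
with $\delta=0$ if there is no such pair. We claim that
$$
U(t)\le\theta(t)+2N\delta(t). \tag{14}
$$

Fix $t$. Call $E_i$ *small* if $u_i(t)\le\delta(t)$, and call $F_j$ *small* if $v_j(t)\le\delta(t)$. Replace $p(t)$ by $q$ on $D$ and on all small classes, and let $\tilde p(s)$, $s\geq0$, be the solution of (3) with this datum. By (7),
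$$\|\tilde p(s)-p(t+s)\|\le\theta(t)+N\delta(t).$$

By (★), nothing flows into the union of $D_E$ and the small $E_i$, so $\tilde p=0$ there for all $s$. Likewise $\tilde p=1$ for all $s$ on the union of $D_F$ and the small $F_j$.

Whenever $i\sim j$, one of $E_i,F_j$ is small. So by (5) and (★), the mass of $\tilde p$ is constant on every $E_i$ or $F_j$ that is not small. The contribution of these classes to $U(t)$ is therefore at most $\|\tilde p(s)-q\|$ for every $s$. Since $p(t+s)\to q$, this contribution is at most $\theta(t)+N\delta(t)$. The small classes contribute at most $N\delta(t)$. This proves (14).

If $k=0$ a.e. on $E\times F$, then $\delta=0$, and (14) contradicts Step 4. So in that case $U\equiv0$, which proves the last assertion of the proposition.

**Step 6: the upper bound.** By (5) and (★),
$$U'\le M\theta-\sum_{i\sim j}J_p(E_i,F_j).$$
On $E_i\times E_i$ we have $a_q=k$, and on $F_j\times F_j$ we have $a_q=k^T$. Also $\sigma_p\le M$. So by (4), Lemma 4(3) applies to $p$ on $E_i$ and to $1-p$ on $F_j$. For $i\sim j$ and $1\le s\le2$, it yields
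$$J_{p(t+s)}(E_i,F_j)\ge c\,u_i(t)v_j(t).$$
Integrating over $[t,t+2]$ gives $U(t+2)\le U(t)-c\,\delta(t)^2+Ce^{-\lambda t}$. By (14), $U^2\le2\theta^2+8N^2\delta^2$. Hence, with fixed constants $c_1,C_1,\lambda>0$,
$$
U(t+2)\le U(t)-c_1U(t)^2+C_1e^{-\lambda t}.
$$
Put $y_n=U(2n)+C_2e^{-2\lambda n}$, where $C_2(1-e^{-2\lambda})=2C_1$. Then
$$y_{n+1}\le y_n-c_1U(2n)^2-C_1e^{-2\lambda n}\le y_n-cy_n^2.$$
By (11), (13) and the monotonicity of $\|w\|$, we get $\|w(t)\|\le C/(1+t)$. ∎

In the reversal setting, $\sigma_q=\nu_{f_\infty}+\nu_{f_\infty}^\downarrow$, $E=Z$ and $F=Z^\downarrow$. So Proposition 5 proves the first paragraph of Theorem C.

## 6. Weakly reversible kernels

**Proposition 6.** *Let $k$ be weakly reversible, and let $p$ solve (3) with limit $q$.*

1. *$q$ is the only stationary state that has the same integral as $p(0)$ over every set of $\mathcal I$.*
2. *If $k\le M$ and $\operatorname{ess\,inf}_Xd>0$, the convergence is exponential.*
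3. *If $k$ and $k^T$ are nondegenerate on $X$, then $\|p(t)-q\|\le Ce^{-\lambda t}\|p(0)-q\|$, with $C,\lambda>0$ depending only on $k$ and $\mu$.*

*Proof.* Identity (12) holds for every stationary state $q$. By weak reversibility, $\{q=0\}$ and $\{q=1\}$ belong to $\mathcal I$.

(1) The limit has the stated integrals by conservation. Let $\tilde q$ be another such stationary state. Put $w=q-\tilde q$, $m=(q+\tilde q)/2$ and $A=\{w>0\}$. By (6),
$$
0=\int_A\Lambda_{a_m}w=\iint_{(x,y)\in A\times A^c}\big(a_m(y,x)w(y)-a_m(x,y)w(x)\big).
$$
Both contributions are nonpositive, so $a_m=0$ a.e. on $A\times A^c$. Hence $k(x,y)=k(y,x)=0$ for a.e. $(x,y)\in A\times A^c$ with $0<m(y)<1$.

The set $\{m\in\{0,1\}\}$ belongs to $\mathcal I$ and is disjoint from $A$, so the same holds for $y$ in this set. Thus $A\in\mathcal I$. Then $\int_Aw=0$, so $A$ is null. Exchanging $q$ and $\tilde q$ gives $q=\tilde q$.

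(2) By conservation of mass on $\{q=0\}$ and $\{q=1\}$, we have $p(t)=q$ on these sets. So we may restrict to $X'=X\cap\{0<q<1\}\in\mathcal I$. There $k+k^T$ is nondegenerate, and
$$
\sigma_q(x)\ge\int_{X'}(k+k^T)(x,y)\min(q,1-q)(y)\,d\mu(y).
$$
By (9), $\sigma_q$ is bounded below on $X'$. The last assertion of Proposition 5 gives exponential convergence.

(3) By weak reversibility, $k$ and $k^T$ have the same closed sets, and their finitely many classes partition $X$ into sets of $\mathcal I$. Work on one class $B$.

By (4), Lemma 4(3) applies to the time-independent functions $q$ and $1-q$, with the kernels $k$ and $k^T$ respectively. It gives
$$
q\ge\varphi\int_Bq,\qquad 1-q\ge\varphi'\int_B(1-q),
$$
where $\varphi,\varphi'>0$ do not depend on $q$. One of the two integrals is at least $\mu(B)/2$. Hence $\frac12a_q$ dominates one of the two fixed kernels
$$
\tfrac14\mu(B)\,k(y,x)\varphi(y),\qquad\tfrac14\mu(B)\,k(x,y)\varphi'(y).
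$$
Both are irreducible on $B$, and both are nondegenerate by (9). Since $\int_B(p-q)=0$, identity (6) and Lemma 4(4) finish the proof. ∎

**Proof of Theorem B.** Proposition 6 and (8) give the first assertion of (1) and all of (2).

If $b=b^\downarrow$, then $k=k^T$ and $Q(p)(x)=\int k(x,y)(p(y)-p(x))\,d\mu(y)$. Every $\mathcal I$-measurable element of $\mathcal P$ is then stationary. By uniqueness, $q=\mathbb E_\mu[p(0)\mid\mathcal I]$. This completes (1).

For (3), let $k\le M$. A set of $\mathcal I$ that meets $\{d>\varepsilon\}$ in positive measure has measure at least $\varepsilon/(2M)$. The nonatomic part of $\mathcal I$ can be cut into finitely many sets of $\mathcal I$ of arbitrarily small measure, so it meets $X$ in a null set. Thus $X$ is a countable union of atoms $B$ of $\mathcal I$. The involution permutes these atoms, because $k(y^\downarrow,x^\downarrow)=k(x,y)$.

Since $\mu$ is nonatomic, we can choose $h=\pm1$ on each $H\cap B$ with $\int_{H\cap B}h=0$. Extend $h$ to $X$ by $h^\downarrow=-h$, and by zero outside $X$. Then $h$ has integral zero over every set of $\mathcal I$.

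By (1), the two solutions with initial data $(1\pm h)\mu$ have the same limit. Suppose both converge exponentially. The difference $w$ of the corresponding solutions of (3) then satisfies $w(0)=h$ and $\|w(t)\|\le Ce^{-\lambda t}$. By (6),
$$
\partial_tw=K_tw-r_tw,\qquad 0\le r_t\le d,\qquad|K_tw|\le\min(d,M\|w\|).
$$
For $0<\varepsilon<\lambda/2$, the set $X_\varepsilon=\{0<d\le\varepsilon\}$ has positive measure by hypothesis. On this set, the integrating factor gives
$$
1=|w(0)|\le e^{\varepsilon t}|w(t)|+\int_0^te^{\varepsilon s}\min(\varepsilon,MCe^{-\lambda s})\,ds .
$$
Average over $X_\varepsilon$ and let $t\to\infty$:
$$
1\le\int_0^\infty e^{\lambda s/2}\min(\varepsilon,MCe^{-\lambda s})\,ds .
$$
The right side tends to $0$ with $\varepsilon$ by dominated convergence. This is a contradiction. ∎

## 7. The uniform 1/t bound

Let $k_{\min}=\min(k,k^T)$. For bounded $b$, condition (2) says that $k_{\min}$ is nondegenerate on $X$. Since $a_q\ge k_{\min}$, it implies the hypothesis of Proposition 5. The next proposition therefore completes Theorem C.

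**Proposition 7.** *If $k\le M$ and $k_{\min}$ is nondegenerate on $X$, then every solution of (3), with limit $q$, satisfies $\|p(t)-q\|\le C/(1+t)$. The constant depends only on $k$ and $\mu$.*

*Proof.* Assume $S=X$. All constants below depend only on $k$ and $\mu$.

**Decomposition.** Since $k_{\min}$ is symmetric, its classes partition $S$. Form a finite directed graph on these classes, with an arrow wherever $k$ is not a.e. zero. Merge the classes in each strongly connected component. This gives a partition $B_1,\dots,B_N$, which we order so that $k=0$ a.e. on $B_i\times B_j$ for $i>j$. For $i<j$, write $i\to j$ if $k$ is not a.e. zero on $B_i\times B_j$.

The restrictions of $k$ and $k^T$ to $B_i$ dominate $k_{\min}$, so they are nondegenerate. They are also irreducible. Indeed, a closed subset is a union of classes of $k_{\min}$, and by strong connectivity it is null or all of $B_i$.

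Let $k^0=k\sum_i1_{B_i\times B_i}$, and let $\Psi_s$ be its Pauli flow. The kernel $k^0$ is weakly reversible, and Proposition 6(3) applies to it.

**The remaining flux.** Put
$$
u_i=\int_{B_i}p,\qquad v_i=\int_{B_i}(1-p),\qquad \Phi(p)=\sum_ii\int_{B_i}p,
$$
$$
J(t)=\sum_{i<j}J_{p(t)}(B_i,B_j),\qquad Y(t)=\int_t^\infty J(s)\,ds .
$$
By (5), $\frac d{dt}\Phi(p)\ge J$. So $Y(t)\le\Phi(q)-\Phi(p(t))\le N$.

Let $\delta(t)=\max_{i\to j}\min(u_i(t),v_j(t))$, or $0$ if there is no arrow. We claim that $Y\le C\delta$. This is clear if $\delta(t)\ge\frac12\min_i\mu(B_i)$.

Otherwise, define $\tilde p$ by replacing $p(t)$ by $0$ on each $B_i$ with $u_i\le\delta$, and by $1$ on each $B_j$ with $v_j\le\delta$. These prescriptions do not conflict, and $\|\tilde p-p(t)\|\le N\delta$.

For every arrow $i\to j$, either $\Psi_s\tilde p=0$ on $B_i$ for all $s$, or $\Psi_s\tilde p=1$ on $B_j$ for all $s$. So $\Psi_s\tilde p$ has no flux between blocks. It therefore solves the full equation (3), with $\Phi$ constant. Since $\Phi$ is $N$-Lipschitz, (7) gives $\Phi(q)-\Phi(p(t))\le2N^2\delta$. This proves the claim.

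By (4) and Lemma 4(3), applied to $p$ on $B_i$ and to $1-p$ on $B_j$, we have $J(t+s)\ge c\,\delta(t)^2$ for $1\le s\le2$. Hence $Y(t+2)\le Y(t)-cY(t)^2$. By (11), $Y(t)\le C/(1+t)$.

**Conclusion.** The function $p$ solves the Pauli equation for $k^0$ with a source of norm at most $2J$. By (7),
$$\|p(t+s)-\Psi_sp(t)\|\le2Y(t)\qquad(s\ge0).$$
The same bound holds for the two limits as $s\to\infty$. Proposition 6(3), applied to $\Psi$, now gives
$$
\|p(2t)-q\|\le4Y(t)+Ce^{-\lambda t}\le \frac C{1+t}. \qquad∎
$$

**Proof of Corollary D.** In the first case, $\min(b,b^\downarrow)$ is lower semicontinuous and positive at every $(x,x^\downarrow)$. The support of $\mu$ is invariant under the involution. So the integral in (2) is lower semicontinuous in $x$ and positive on the compact set $\operatorname{supp}\mu$. Hence (2) holds, and Theorem C applies.

If $S$ is finite, add $1$ to every value $b(x,x^\downarrow)$. This changes $k$ only on the diagonal and leaves $Q$ unchanged. So the first case applies.

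Alternative (a) occurs for $b\equiv1$, and (b) occurs in Example 1 below. ∎

## 8. Sharpness

**Example 1: the rate $1/t$ occurs.** Let $S=\{+,-\}$, with the involution exchanging the two points. Take $b(-,-)=0$ and $b=1$ otherwise. Then $u=f(\{+\})$ satisfies $u'=-u^2$, so
$$u(t)=\frac{u(0)}{1+u(0)t}.$$
Here (H1)–(H3) hold and $b(x,x^\downarrow)>0$. So the exponential conclusion of [FKS] is false without (H4), and the uniform rate in Theorem C is optimal.

**Example 2: the dichotomy needs a lower bound on the collision frequency.** Let $S=[-1,1]$ and $x^\downarrow=-x$, and let $f_I$ be uniform on $[0,1]$. Take $b(x,y)=\beta(x)\beta(y)$ with $\beta(x)=|x|^{1/\alpha}$ and $\alpha>0$. With $\bar\beta=\int\beta\,d\mu$, equation (3) reads $\partial_tp=-2\bar\beta\beta\,(p-\frac12)$. So
$$
\|p(t)-\tfrac12\|=\tfrac12\int_0^1e^{-2\bar\beta t\,x^{1/\alpha}}dx\asymp t^{-\alpha}\qquad(t\to\infty).
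$$
Thus every algebraic rate occurs in Theorem A.

**Example 3: (H3) cannot replace that lower bound.** Add two isolated points $e,e^\downarrow$ to Example 2. Set $b=1$ if one of its arguments is $e$, and $b=0$ on all other new pairs. If $f$ is the solution of Example 2, then
$$\tfrac12\big(f(t/2)+\delta_{e^\downarrow}\big)$$
solves the enlarged equation. The point $e$ lies in the support of the symmetric part and is a collision partner of every point. So (H1)–(H3) hold, while the rate is still $t^{-\alpha}$.
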